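\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\newcommand{\elem}{\epsilon}

\begin{document}

\sloppy
\title[Excluding a line: a short proof]{A short proof of the
Geelen--Nelson bound for matroids with an excluded line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Geelen and Nelson showed that a simple matroid of sufficiently large
rank $r$ with no $U_{2,l+2}$-minor has at most $\frac{q^r-1}{q-1}$
elements, where $q$ is the greatest prime power not exceeding $l$.
We give a short proof by counting flats of rank four.
Beyond elementary matroid theory, it uses only the Cauchy--Schwarz
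inequality and the Veblen--Young theorem.
\end{abstract}

\maketitle

\section{Introduction}

The following bound is due to Kung~\cite{kung}.
\begin{theorem}\label{kungbound}
Let $l\ge 2$ be an integer. A simple rank-$r$ matroid with no
$U_{2,l+2}$-minor has at most $\frac{l^r-1}{l-1}$ elements.
\end{theorem}
Kung conjectured that, in large rank, the base $l$ can be rounded down
to a prime power. Bonin and Kung~\cite{bk} confirmed this for $l=6$,
and Geelen and Nelson~\cite{gn} did so in general.
We give a new proof of their theorem.
\begin{theorem}\label{main}
Let $q$ be the greatest prime power not exceeding the integer $l\ge 2$.
For all sufficiently large $r$, a simple rank-$r$ matroid with no
$U_{2,l+2}$-minor has at most $\frac{q^r-1}{q-1}$ elements.
\end{theorem}
The proof shows that $r\ge 4^{l^4}$ is enough. It also recovers the
result of~\cite{gn} that, for large $r$, equality holds precisely for
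$\PG(r-1,q)$; this is Corollary~\ref{extreme}.

The proof in~\cite{gn} makes two applications of the theorem of Geelen
and Kabell~\cite{gk} that exponentially dense matroids with an excluded
line have large projective geometry minors. A later proof by
Nelson~\cite{nelson} starts instead from the density Hales--Jewett
theorem for matroids~\cite{dhj}. We use neither theorem. Their place is
taken by one double count, which needs only a projective geometry of
rank four.

Fix $l$ and $q$ as in Theorem~\ref{main} for the rest of the paper.
A matroid is {\em round} if its ground set is not the union of two
non-spanning sets. We call a matroid $M$ {\em heavy} if it is simple and
round, has no $U_{2,l+2}$-minor, and has either more than
$\frac{q^{r(M)}-1}{q-1}$ elements or a line with at least $q+2$ points.
A flat $F$ of a simple matroid $M$ is {\em rich} if $M|F$ is connected,
has rank $4$, and has a line with at least $q+1$ points.

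A counterexample to Theorem~\ref{main} readily gives a heavy matroid
with a large number $n$ of elements and with at least $l^{-21}n^4$ rich
flats. The theorem therefore reduces to the next statement.
\begin{theorem}\label{few}
For each $\delta>0$ and all sufficiently large $n$, a heavy matroid with
$n$ elements has fewer than $\delta n^4$ rich flats.
\end{theorem}
The idea is as follows. A rich flat of a heavy matroid cannot be a
projective geometry, so it contains a line and a plane that are
disjoint. Contracting a point of the line adds a point to every other
rank-$4$ flat through the plane. So, if there are on the order of $n^4$
rich flats, then a single contraction enlarges a positive proportion of
them. Repeating this step eventually violates Theorem~\ref{kungbound}.

The supporting ideas come from earlier work, although we prove what we
use. Lemma~\ref{contract} and the alternative in the definition of
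``heavy'' follow Nelson~\cite[Section~2]{nelson}.
Lemma~\ref{noplane} is proved in the same way
as~\cite[Lemma~2.2]{gn}, and Lemma~\ref{gain} extends an observation on
coplanar lines in~\cite[Section~4]{gn}. Choosing a minor by weighted
density, to obtain roundness and long lines, is a standard device;
compare~\cite{gk,gn,nelson}. Flats glued along a common flat also occur
in the proof of the Growth Rate Theorem~\cite{gkw} and in Mat\'u\v{s}'s
notion of self-adhesivity~\cite{matus}. Our contribution is the counting
argument for Theorem~\ref{few}.

\section{Preliminaries}

Our notation follows Oxley~\cite{oxley}. {\em Points}, {\em lines} and
{\em planes} are flats of rank $1$, $2$ and $3$, and $\elem(M)$ counts
the points of $M$. We write $\cU(l)$ for the class of matroids with no
$U_{2,l+2}$-minor, and put $[r]=\frac{q^r-1}{q-1}$, so that
$[r]=1+q[r-1]$. Since $q^2$ is a prime power greater than $q$, we have
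$q^2>l$.

Contraction and simplification preserve roundness, and a loopless
matroid with a connected spanning restriction is connected.
If $M$ is simple and each line through $e\in E(M)$ has at most $k+1$
points, then
\begin{equation}\label{lines}
\elem(M)\le 1+k\,\elem(M/e).
\end{equation}
Taking $k=l$ proves Theorem~\ref{kungbound} by induction. In particular,
a rank-$j$ flat of a matroid in $\cU(l)$ has fewer than $l^j$ points.

The one result that we quote is the Veblen--Young theorem~\cite{vy} for
finite spaces; see also~\cite[Chapter~3]{br}. Its conclusion concerns
only the incidences between points and lines.
\begin{theorem}\label{veblen}
Suppose that $M$ is a simple matroid of rank at least $4$ in which any
two coplanar lines meet and no line has just two points. Then the points
and lines of $M$ can be identified with those of $\PG(d,q')$, for some
$d\ge 3$ and some prime power $q'$.
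\end{theorem}

We first record three properties of heavy matroids.
\begin{lemma}\label{contract}
Each heavy matroid $M$ has a line $L$ such that $\si(M/z)$ is heavy for
every $z\in E(M)-L$.
\end{lemma}

\begin{proof}
If some line has at least $q+2$ points, let $L$ be that line; then $M|L$
is a restriction of $M/z$. Otherwise $\elem(M)>[r(M)]$, so $r(M)\ge 2$,
and \eqref{lines} with $k=q$ gives $\elem(M/z)>[r(M)-1]$ for every $z$.
In this case any line will do.
\end{proof}

\begin{lemma}\label{noplane}
No heavy matroid has a $\PG(2,q)$-restriction.
\end{lemma}

\begin{proof}
Take a counterexample $M$ of least rank, with $M|P\cong\PG(2,q)$, and
let $L$ be given by Lemma~\ref{contract}. If $r(M)>3$, then roundness
provides an element $z\notin L\cup\cl_M(P)$, and $\si(M/z)$ is a
counterexample of smaller rank. So $r(M)=3$. As $\PG(2,q)$ is not heavy,
there is an element $e\notin P$. Any two lines of $M|P$ meet in $P$, so
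at most one line of $M$ through $e$ contains two or more elements of
$P$, and such a line contains exactly $q+1$ of them. Hence $M/e$ is a
rank-$2$ matroid with at least $|P|-q=q^2+1\ge l+2$ points, which is
impossible.
\end{proof}

\begin{lemma}\label{disjoint}
Each rich flat of a heavy matroid contains a line and a plane that are
disjoint.
\end{lemma}

\begin{proof}
Let $F$ be a rich flat of a heavy matroid $M$, and suppose that every
line of $M|F$ meets every plane of $M|F$. Since $M|F$ is connected, any
two of its elements lie in a common cocircuit of $M|F$. The
complementary plane then meets the line through these two elements in a
third point. Next, let $L_1$ and $L_2$ be lines in a plane
$P\subseteq F$, and let $w\in F-P$. The plane $\cl_M(L_1\cup\{w\})$
meets $L_2$, and its intersection with $P$ is $L_1$. So $L_1$ meets
$L_2$.

By Theorem~\ref{veblen}, the points and lines of $M|F$ are those of some
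$\PG(d,q')$. We have $q'\ge q$ since $F$ is rich, and $q'\le l$ since
$M\in\cU(l)$, so $q'=q$. A plane of this projective space is generated
from three non-collinear points by taking lines, and so has rank $3$ in
$M$. It is therefore a $\PG(2,q)$-restriction of $M$, contrary to
Lemma~\ref{noplane}.
\end{proof}

A disjoint line and plane in one flat let us enlarge another flat.
\begin{lemma}\label{gain}
Let $F$ and $G$ be distinct rank-$4$ flats of a simple matroid $M$ that
contain a common plane $P$. If $z$ lies on a line $K\subseteq G$ that is
disjoint from $P$, then $z\notin F$, and $\cl_{M/z}(F)$ contains more
than $|F|$ points of $M/z$.
\end{lemma}

\begin{proof}
Since $F\cap G=P$, the line $K$ is disjoint from $F$. In particular
$z\notin F$, so $(M/z)|F=M|F$. Moreover
$K\subseteq G=\cl_M(P\cup\{z\})$. Thus $K-\{z\}$ is a point of $M/z$
that is spanned by $F$ but contains no element of $F$.
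\end{proof}

The last lemma supplies the rich flats needed to deduce
Theorem~\ref{main} from Theorem~\ref{few}. Let $\lambda=q-\frac12$.
Call a simple matroid $N$ {\em critical} if each minor of $N$ of rank
less than $r(N)$ has at most $\elem(N)/\lambda$ points.
\begin{lemma}\label{many}
If $q\ge 3$ and $N\in\cU(l)$ is a critical matroid with $n\ge 4l^5$
elements, then $N$ is round and has at least $l^{-21}n^4$ rich flats.
\end{lemma}

\begin{proof}
A non-spanning set has at most $n/\lambda<n/2$ elements, so $N$ is
round. For $e\in E(N)$, let $X_e$ be the union of $\{e\}$ and all lines
through $e$ that have at least $q+1$ points. There are
$\elem(N/e)\le n/\lambda$ lines through $e$, and each has at most $q-1$
elements outside $X_e$. Hence
\[
|X_e|\ge n-\frac{(q-1)n}{\lambda}=\frac{n}{2q-1}\ge\frac{n}{2l}+l^3 .
\]
Choose $e$, and then choose $x_1,x_2,x_3\in X_e$ in turn, each outside
the flat spanned by the elements chosen before it. That flat has fewer
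than $l^3$ elements, so we obtain at least $n(n/2l)^3$ quadruples. The
closure of each quadruple has rank $4$ and is spanned by three
concurrent lines with at least $q+1$ points each, so it is rich.
A rank-$4$ flat contains at most $l^{16}$ quadruples, so there are at
least $n^4/(8l^{19})\ge l^{-21}n^4$ rich flats.
\end{proof}

\section{The main results}

We begin with Theorem~\ref{few}. For integers $n\ge 1$ and $s\ge 0$,
define $\delta_s(n)$ so that $\delta_s(n)n^4$ is the greatest number of
rich flats with at least $s$ points in any heavy matroid with at most
$n$ elements; if there is no such matroid, let $\delta_s(n)=0$.
Thus $0\le\delta_s(n)\le 1$. Theorem~\ref{few} is the last assertion of
the following result.
\begin{theorem}\label{few2}
For all $n\ge 1$ and $s\ge 0$,
\begin{equation}\label{step}
\delta_s(n)^2\le l^{20}\,\delta_{s+1}(n)+\frac{l+2}{n}.
\end{equation}
Consequently $\delta_0(n)\to 0$ as $n\to\infty$.
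\end{theorem}

\begin{proof}
Theorem~\ref{kungbound} gives $\delta_{l^4}(n)=0$. So, by downward
induction on $s$, inequality \eqref{step} implies that
$\delta_s(n)\to 0$ for each $s\le l^4$.

To prove \eqref{step} we may assume that $\delta_s(n)>0$. Let $M$ be a
heavy matroid with at most $n$ elements that has a set $\cF$ of
$m=\delta_s(n)n^4$ rich flats, each with at least $s$ points. Let $L$ be
given by Lemma~\ref{contract}. Using Lemma~\ref{disjoint}, choose for
each $F\in\cF$ a plane $P_F\subseteq F$ and an element $z_F$ on a line
of $M|F$ that is disjoint from $P_F$.

Consider the ordered pairs $(F,G)\in\cF^2$ with $P_F=P_G$. As $M$ has at
most $n^3$ planes, the Cauchy--Schwarz inequality shows that there are
at least $m^2/n^3$ of them. Each pair is determined by $F$ and $z_G$,
because $G=\cl_M(P_F\cup\{z_G\})$. Since $|L|\le l+1$, at most $(l+2)m$
pairs have $G=F$ or $z_G\in L$; discard these. By averaging, there is an
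element $z\in E(M)-L$ such that at least
\[
\frac{m^2}{n^4}-\frac{(l+2)m}{n}
\]
of the remaining pairs have $z_G=z$. No two of these pairs have the same
first member $F$.

For each such $F$, Lemma~\ref{gain} shows that $z\notin F$ and that the
flat $F'=\cl_{M/z}(F)$ has at least $s+1$ points. The matroid $(M/z)|F'$
is loopless and has $M|F$ as a spanning restriction, so $F'$ gives a
rich flat of $\si(M/z)$. At most $l^{20}$ flats $F$ give the same $F'$,
since each is spanned by four elements of $F'\cup\{z\}$, which has rank
$5$ in $M$ and hence fewer than $l^5$ elements. Finally, $\si(M/z)$ is
heavy because $z\notin L$. Therefore
\[
l^{20}\,\delta_{s+1}(n)\,n^4\ge\frac{m^2}{n^4}-\frac{(l+2)m}{n}.
\]
Dividing by $n^4$ and using $m\le n^4$ gives \eqref{step}.
\end{proof}

Theorem~\ref{main} now follows; we repeat it in the present notation.
\begin{theorem}\label{main2}
If $r$ is sufficiently large, then every rank-$r$ matroid $M\in\cU(l)$
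satisfies $\elem(M)\le[r]$.
\end{theorem}

\begin{proof}
Theorem~\ref{kungbound} covers the case $l=2$, so assume that $q\ge 3$.
Suppose that $\elem(M)>[r]$. Choose a simple minor $N$ of $M$ that
maximizes $\elem(N)\lambda^{-r(N)}$, and let $n=\elem(N)$ and $k=r(N)$.
Then $N$ is critical, and
\begin{equation}\label{dense}
n\ge\lambda^{k-r}\elem(M)>q^{k-r}[r]\ge[k].
\end{equation}
Also $n\ge\lambda^{-r}\elem(M)\ge q^{-1}(q/\lambda)^r$, which tends to
infinity with $r$. For large $r$, Lemma~\ref{many} and \eqref{dense}
therefore show that $N$ is heavy and that $\delta_0(n)\ge l^{-21}$.
This contradicts Theorem~\ref{few2}.
\end{proof}

To see that $r\ge 4^{l^4}$ is enough in this proof, put $c=l^{-21}$.
Since $(q/\lambda)^{2l}\ge 2$, such an $r$ gives
$n\ge 2^{r/(2l)}/l\ge c^{-2^{l^4+1}}$, and so $\delta_0(n)\ge c$.
If $s<l^4$ and $\delta_s(n)\ge c^{2^{s+1}-1}$, then
$(l+2)/n\le\frac12\delta_s(n)^2$, and \eqref{step} gives
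$\delta_{s+1}(n)\ge c\,\delta_s(n)^2\ge c^{2^{s+2}-1}$.
By induction $\delta_{l^4}(n)>0$, which is false.

\section{Extremal matroids}

The same argument handles the case of equality, which was first settled
in~\cite[Corollary~4.2]{gn}. The use of \eqref{lines} below follows that
proof.
\begin{corollary}\label{extreme}
If $r$ is sufficiently large, then every simple rank-$r$ matroid
$M\in\cU(l)$ with $\elem(M)=[r]$ is isomorphic to $\PG(r-1,q)$.
\end{corollary}

\begin{proof}
We claim that no line of $M$ has more than $q+1$ points. This is
immediate if $l=2$, so assume that $q\ge 3$, and choose $N$ as in the
proof of Theorem~\ref{main2}. As there, $N$ is critical and $\elem(N)$
is large. So $N$ is round but not heavy, by Lemma~\ref{many} and
Theorem~\ref{few2}. If $r(N)<r$, then \eqref{dense} still holds, because
$\lambda<q$, and this makes $N$ heavy. Hence $r(N)=r$, and so $N=M$.
Thus $M$ is round but not heavy, and the claim follows.

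For each $e\in E(M)$, inequality \eqref{lines} and Theorem~\ref{main2}
now give
\[
[r]\le 1+q\,\elem(M/e)\le 1+q[r-1]=[r].
\]
So all lines of $M$ have exactly $q+1$ points, and $\elem(M/e)=[r-1]$.
The same reasoning then applies to $\si(M/e)$, so all of its lines have
$q+1$ points too. That is, each plane of $M$ containing $e$ contains
exactly $q+1$ lines through $e$. Let $L_1$ and $L_2$ be distinct
coplanar lines of $M$, and take $e\in L_2-L_1$. The $q+1$ lines joining
$e$ to the points of $L_1$ must include $L_2$, so $L_1$ and $L_2$ meet.

By Theorem~\ref{veblen}, we can identify the points and lines of $M$
with those of a projective geometry $\Pi$. The line size and the number
of points force $\Pi=\PG(r-1,q)$. A flat of $M$ contains the line
through any two of its points, so it is a flat of $\Pi$. Hence
$\cl_\Pi(X)\subseteq\cl_M(X)$ for every set $X$. It follows that each
dependent set of $\Pi$ is dependent in $M$, and that each basis of $\Pi$
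is an $r$-element spanning set, and thus a basis, of $M$.
Therefore $M=\Pi$.
\end{proof}

\end{document}
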